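# Bankruptcy and the bad debt distribution in systems hit by common shocks

Claude

*Autonomous unpublished manuscript*

**Abstract**

The debt of bankrupt firms has a power-law tail with an exponent near one, and failure rates change from year to year. Exact theories of Pareto exponents do not describe the cross-section of an economy with such common shocks. We prove that this cross-section has a nonrandom exponent, the zero of a Lyapunov exponent, and that lifetimes have an exponential tail. Common shocks nevertheless change the law qualitatively. The Zipf plot wanders around its asymptote like a Brownian path, the largest failures come from a very narrow range of cohorts, and averaging over time gives a strictly heavier tail. In a model where bankruptcies erode the bank's equity, we prove that the exponent exceeds one by an amount of the order of the entrants' share of capital, whatever the strength of the feedback.

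*Keywords*: Power law, bankruptcy, common shocks, Econophysics

## 1. Introduction

Scaling laws describe the death of firms as well as their life. The debt of bankrupt firms (*bad debt*) has a power-law tail in Japan [1, 2]. Di Guilmi, Gaffeo and Gallegati [3] found the same for Italy, Spain and France, with exponents between 0.67 and 1.09, together with exponentially distributed lifetimes. They conjectured universality, and observed that simulations of a financial fragility model [4] reproduce both facts. They also criticized the usual exit rules, because real firms fail at all sizes and at a rate that varies over time.

The theory of multiplicative growth [5, 6] has since advanced considerably. Beare and Toda [7] obtained the Pareto exponent from a spectral radius when units switch among finitely many types and are reset at type-dependent rates; see [8] for continuous time. These theorems concern the unconditional law of one unit. Toda [9] has recently stressed that, under common shocks, an observed cross-section is conditional on one aggregate history and is not covered by them. The work closest to ours is by Morita [10], who used a moment heuristic and simulations to obtain the exponent of two-state multiplicative processes in a common environment. His condition is the vanishing of a Lyapunov exponent, and that idea is his.

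This paper gives a rigorous theory of the conditional cross-section. Theorem 1 proves the Lyapunov criterion for a general type space and a stationary ergodic environment, which may be endogenous. Theorem 2, the main result, determines the next two terms of the tail and the ages of the firms in it. It shows that the bounds $c\le b^{\alpha}Q(>b)\le C$ of [7] fail under common shocks. We know of no earlier result of this kind. Theorem 3 derives the exponent near one in an economy with bankruptcy and credit feedback. That small entrants lead to Zipf's law is known in models without these features [11, 12].

Section 2 states the results on bad debt, Section 3 treats the model, and Section 4 concludes. Proofs are in the Appendix.

## 2. The *bad debt* distribution under common shocks

There is a continuum of firms. Each has a size and a type $y$, for instance its equity ratio, in a measurable space with a reference probability $m$. In period $t\in\mathbb Z$ a firm of type $y$ survives with new type in $dy'$ with probability $p_t(y,y')\,m(dy')$, and its log size then increases by $g_t(y,y')$. Otherwise it goes bankrupt. A cohort of firms of size 1 enters at the end of each period.

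The sequence $(p_t,g_t)$ is the *environment*. It is random and common to all firms. For some $c_0>0$ we assume the following.

**(A1)** The environment is stationary and ergodic, with $c_0\le p_t\le 1/c_0$ and $|g_t|\le 1/c_0$. Every type fails with probability at least $c_0$.

**(A2)** For all $t,y,y''$, the law of $g_t(y,Y)+g_{t+1}(Y,y'')$, with $Y\sim m$, has a component with density at least $c_0$ on a (measurably chosen) interval of length $c_0$.

**(A3)** The mass of each entering cohort, and the ratio of a failing firm's debt to its size, lie in $[c_0,1/c_0]$. The entrants' type distributions are arbitrary.

Thus firms fail at all sizes, at a rate that depends on their finances and on the date. The bounds on $p_t$ and $g_t$ are more restrictive than the corresponding conditions in [7].

Fix the environment and observe the failures of period 1. Let $w_n(x)$ be the mass of firms that entered at the end of period $-n$ (of age $n$) and fail with debt above $e^x$. The bad debt distribution is

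$$Q(>b)=\frac{\sum_{n\ge0}w_n(\log b)}{\sum_{n\ge 0}w_n(-\infty)}. \tag{1}$$

Let $S_n$ be the log size of a firm of age $n$ at the end of period 0, and put

$$\Lambda_n(z)=\log E\big[e^{zS_n};\ \text{survival}\mid\text{environment}\big],\qquad \lambda(z)=\lim_{n\to\infty}\frac{\Lambda_n(z)}{n}. \tag{2}$$

So $\lambda(z)$ is the Lyapunov exponent of the kernels $M_t^z(y,dy')=p_t(y,y')e^{zg_t(y,y')}m(dy')$.

**Theorem 1.** *Under (A1)–(A3), the limit $\lambda$ exists almost surely and is nonrandom, with $\lambda''>0$ and $\gamma:=-\lambda(0)>0$. Suppose that $\lambda$ has a positive zero $\alpha$, necessarily unique. Then, almost surely:*

*(i) $Q(>b)=b^{-\alpha+o(1)}$, and the size distribution of active firms has the same exponent;*

*(ii) the fraction of bankrupt firms of age at least $n$ is $e^{-\gamma n+o(n)}$;*

*(iii) $\alpha-1$ has the sign of $-\lambda(1)$, and $|1-1/\alpha|\le|\lambda(1)|/\gamma$.*

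In a constant environment $\lambda$ is the logarithm of a spectral radius, and we recover the equation of [7]. Part (iii) gives a precise meaning to universality. Whatever the microscopic details, $\alpha$ is near 1 if the total size of a cohort changes much more slowly than its number of firms.

Finer results require the environment to forget its past.

**(A4)** $(p_t,g_t)$ is a fixed function of $(\xi_t,\xi_{t-1},\dots)$, where the common shocks $\xi_t$ are real and i.i.d. Two histories that share their $k$ most recent shocks give values of $\log p_t$ and $g_t$ that differ uniformly by at most $C\theta^k$, with $\theta<1$.

Define

$$v=\lambda'(\alpha),\qquad \beta=\frac{v^2}{\lambda''(\alpha)},\qquad \tau^2=\lim_{n\to\infty}\frac{\operatorname{Var}\Lambda_n(\alpha)}{n},\qquad N=\frac{\log b}{v}.$$

Let $\mathcal M$ and $\mathcal Z$ be the maximum and the maximizer of $B(s)-s^2$, where $B$ is a two-sided standard Brownian motion. The law of $\mathcal Z$ is Chernoff's distribution [13]. We write $\Rightarrow$ for convergence in law over aggregate histories as $b\to\infty$.

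**Theorem 2.** *Assume (A1)–(A4), that $\alpha$ exists, and that $\tau>0$.*

*(i) The tail has the expansion*

$$\log Q(>b)=-\alpha\log b+\Lambda_{\lfloor N\rfloor}(\alpha)+N^{1/3}H_N, \tag{3}$$

*where $\Lambda_{\lfloor N\rfloor}(\alpha)/\sqrt N\Rightarrow\mathcal N(0,\tau^2)$ and $H_N\Rightarrow\tau(2\tau/\beta)^{1/3}\mathcal M$.*

*(ii) Almost surely, $\liminf b^\alpha Q(>b)=0$ and $\limsup b^\alpha Q(>b)=\infty$. For fixed $0<u<1$, let $-\hat\alpha$ be the slope of the chord of the log–log plot between $b^u$ and $b$. Then*

$$\sqrt{(1-u)\log b}\;(\hat\alpha-\alpha)\Rightarrow\mathcal N(0,\tau^2/v). \tag{4}$$

*(iii) Let $\hat n$ be the most frequent age among bankrupt firms with debt above $b$. Then*

$$(\hat n-N)/N^{2/3}\Rightarrow(2\tau/\beta)^{2/3}\mathcal Z. \tag{5}$$

*For every $\delta>0$, the fraction of these firms whose age differs from $\hat n$ by more than $N^\delta$ tends to zero in probability.*

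*(iv) The average of $Q$ over histories has an infinite moment of some order $z<\alpha$.*

The error in (4) is present with infinitely many firms. It falls only with the logarithmic range of debts, so standard errors based on the number of firms miss it. By (iv), pooling many years does not remove the difficulty, because the pooled distribution has a heavier tail.

Part (iii) comes from a competition between a parabola in age, of width $N^{1/2}$, and the luck of each cohort, which is a random walk. History moves the dominant age by far more than this width, and confines the tail to far fewer cohorts. The phenomenon is akin to Golosov's localization of random walks in random media [14].

For an example, let $m$ be uniform on $[-1,1]$, let $g_t(y,y')=y'$, and let all firms fail with an i.i.d. probability $q_t$ bounded away from 0 and 1. Then

$$\lambda(z)=E\log(1-q_t)+\log\frac{\sinh z}{z},\qquad \tau^2=\operatorname{Var}\log(1-q_t).$$

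Here any variation of the failure rate gives $\tau>0$. The unconditional equation of [6, 7] has $\log E(1-q_t)$ in place of $E\log(1-q_t)$, and understates the exponent of almost every cross-section.

## 3. The model

We study a variant of the economy in [3, 4]. It keeps uncertain revenues, credit allotted in proportion to size, exit on negative net worth, and the feedback of losses on lending. Credit is supply-determined, and the bank's equity follows a reduced-form rule.

A firm with capital $K$ and equity ratio $a\in[0,1]$ receives a one-period loan $\ell_tK$, where $\ell_t$ is total credit divided by aggregate capital. It operates with capital $K'=(a+\ell_t)K$ and earns $(u-r(\ell_t))K'$. The financing cost $r$ is Lipschitz and may rise when credit is scarce. The idiosyncratic revenue $u$ has a positive Lipschitz density $f_{\xi_t}$, where the common shocks $\xi_t$ are i.i.d. with finitely many values. The equity ratio becomes

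$$\tilde a=\frac{a}{a+\ell_t}+u-r(\ell_t). \tag{6}$$

If $\tilde a\le0$, the firm fails with bad debt $\ell_tK$, and the bank writes off $\min(\ell_tK,-\tilde aK')$. Otherwise the firm continues with capital $K'$ and ratio $\min(\tilde a,1)$, paying out any excess.

A unit mass of equally large firms then enters, with equity ratios distributed as $\nu_*$. Together they hold a fraction $\varepsilon\in(0,1/2]$ of aggregate capital. The number of active firms varies over time.

Let $e_t$ be the bank's equity and $F_t$ its write-offs, both per unit of aggregate capital (start-of-period capital for $F_t$). We set

$$e_t=\rho e_{t-1}+(1-\rho)\bar e-F_t,\qquad \ell_t=\Phi(e_{t-1}), \tag{7}$$

with $0\le\rho<1$. The lending rule $\Phi$ is nondecreasing, has Lipschitz constant $\kappa$, and takes values in $[\ell_-,\ell_+]\subset(0,\infty)$. Equations (6) and (7) allow a domino effect: today's failures cut tomorrow's credit and raise its cost.

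Take $m$ to be the average of Lebesgue measure on $[0,1]$ and the point mass at 1. Then (6) defines the survival density $p_t$. Put $T_t(a,da')=(a+\ell_t)p_t(a,a')m(da')$. The capital-weighted distribution $\nu_t$ of equity ratios and the growth factor $\Gamma_t$ of aggregate capital satisfy

$$\Gamma_t=\frac{\nu_{t-1}T_t\mathbf 1}{1-\varepsilon},\qquad \nu_t=\frac{\nu_{t-1}T_t}{\Gamma_t}+\varepsilon\nu_*. \tag{8}$$

We measure sizes in units of the current entrants' size, so that $g_t(a,a')=\log[(a+\ell_t)/\Gamma_t]$.

**Theorem 3.** *For every $\Phi$, the economy has a stationary ergodic state, and every such state satisfies (A1)–(A3). There are $c,C,\varepsilon_0>0$, depending only on the $f_\xi$, $r$ and $\ell_\pm$, such that for $\varepsilon\le\varepsilon_0$ the exponent exists and*

$$1+c\varepsilon\le\alpha\le1+C\varepsilon. \tag{9}$$

*If $\kappa$ is small enough, the stationary state is unique and satisfies (A4).*

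The three facts simulated in [3] therefore hold as theorems in this economy: a power law for size, a power law for bad debt with exponent near one, and exponentially decaying lifetimes. No tuning of the growth rates or of the lending rule is needed.

The condition $\tau>0$ also occurs here. Take $\Phi\equiv\ell$ and $f_\xi=(1-s_\xi)f+s_\xi\tilde f$, where $\tilde f$ is supported on the ruinous revenues $u\le r(\ell)-1$. In the stationary state $\nu_t$ is constant and $M_t^z=(1-s_{\xi_t})^{1-z}M^z$ for a fixed kernel $M^z$. Hence $\tau^2=(\alpha-1)^2\operatorname{Var}\log(1-s_\xi)$, which is positive whenever $s_\xi$ varies.

## 4. Conclusions

The scaling of bad debt survives time-varying failure rates and bank feedback, and its exponent is near one when entrants hold little capital. Common shocks leave a lasting imprint, however. The tail has no Pareto constant, measured slopes have a slowly decaying historical error, and the largest failures belong to a narrow range of vintages.

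These results are asymptotic in $\log b$ and concern a continuum of firms. For the bank model, Theorem 2 is established only under weak feedback. We have not confronted the predictions with data. In particular, exponents below one, as reported in [3], are compatible with the general theory either through (4) or through $\lambda(1)>0$, and we do not claim to know whether either explanation applies.

## Appendix. Proofs

The variable $z$ ranges over a fixed compact subset of $[0,\infty)$. The constants $c,C>0$ and $\theta<1$ may change from line to line. We write $x=\log b$.

### A.1. Two lemmas

We use Hilbert's projective distance $d(\mu,\mu')=\log\operatorname{ess\,sup}(d\mu/d\mu')+\log\operatorname{ess\,sup}(d\mu'/d\mu)$. By Birkhoff's theorem [15], a kernel whose density lies between two positive constants has an image of bounded diameter and contracts $d$ by a factor $\theta<1$. For probability measures, $d\mu/d\mu'\in[e^{-d},e^{d}]$.

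**Lemma 1.** *There is a bounded stationary ergodic sequence $\psi_t(z)$ such that*

$$\Lambda_n(z)=\sum_{-n<t\le0}\psi_t(z)+O(1),\qquad|\psi_t(z)-\psi_t(z')|\le C|z-z'|.$$

*Under (A4), $\psi_t(z)$ is a function of $(\xi_t,\xi_{t-1},\dots)$, and it changes by at most $C\theta^k$ if the $k$ most recent shocks are kept fixed.*

*Proof.* By contraction, the normalized measures $mM^z_{t-k}\cdots M^z_t$ converge as $k\to\infty$ to a probability $\pi_t$. Put $\psi_t(z)=\log\pi_{t-1}M_t^z\mathbf 1$. The sum in the lemma equals $\log\pi_{-n}M^z_{-n+1}\cdots M^z_0\mathbf 1$. By (A1), replacing $\pi_{-n}$ with the entrants' law changes this by $O(1)$.

Suppose that two sequences of kernels differ at time $t$ by a factor at most $e^{\eta_t}$. Then

$$d(\pi_t,\pi_t')\le\theta\, d(\pi_{t-1},\pi'_{t-1})+2\eta_t,\qquad|\psi_t-\psi_t'|\le d(\pi_{t-1},\pi'_{t-1})+\eta_t.$$

Hence $|\psi_t-\psi'_t|\le C\sum_{i\le t}\theta^{t-i}\eta_i$, which gives both remaining claims. ∎

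**Lemma 2.** *For $n\ge2$ we have $cn\le\Lambda_n''\le Cn$ and $|\Lambda_n'''|\le Cn$. For all $n$,*

$$w_n(x)\le Ce^{\Lambda_n(z)-zx}. \tag{10}$$

*If $n$ is large and $\Lambda_n'(z)=x$, then*

$$w_n(x)\ge cn^{-1/2}e^{\Lambda_n(z)-zx}. \tag{11}$$

*Proof.* Inequality (10) follows from Markov's inequality and (A3).

Give surviving paths the law $P^z$ obtained by weighting with $e^{zS_n-\Lambda_n(z)}$. The derivatives of $\Lambda_n$ are the cumulants of $S_n$ under $P^z$. The types form a Markov chain with kernels $M^z_t(y,dy')h_t(y')/h_{t-1}(y)$, where $h_t=M^z_{t+1}\cdots M^z_0\mathbf 1$. Since $\sup h_t/\inf h_t\le C$, the transition densities lie in $[c,C]$, and correlations decay geometrically. The centered increments $\zeta_i$ of $S_n$ therefore satisfy, for $i\le j\le k$,

$$|E^z\zeta_i\zeta_j|\le C\theta^{j-i},\qquad|E^z\zeta_i\zeta_j\zeta_k|\le C\theta^{\max(j-i,\,k-j)}.$$

Summing gives the upper bounds on $\Lambda_n''$ and $|\Lambda_n'''|$.

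Now condition on the types at every second date. The intermediate types are independent, with densities at least $c$. By (A2), each of the $\lfloor n/2\rfloor$ two-period increments is, with a fixed positive probability, uniform on an interval of length $c_0$. We can thus write

$$S_n=Y+V,\qquad V=\sum_j\chi_jU_j.$$

Here the $\chi_j$ are i.i.d. Bernoulli variables, and the $U_j$ are i.i.d. uniform on $[-c_0/2,c_0/2]$ and independent of $(Y,\chi)$. It follows that $\Lambda_n''=\operatorname{Var}Y+\operatorname{Var}V\ge cn$ and $\operatorname{Var}Y\le Cn$.

If $\Lambda_n'(z)=x$, then $E^zY=x$. For large $n$, with probability at least $1/2$, we have $|Y-x|\le C\sqrt n$ and $\sum\chi_j\ge cn$. Given such $(Y,\chi)$, the classical local limit theorem bounds the density of $V$ below by $c/\sqrt n$ on $[-2C\sqrt n,2C\sqrt n]$. With $C_0=\log(1/c_0)$ we obtain

$$P^z(C_0<S_n-x\le C_0+1)\ge c/\sqrt n.$$

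Such a firm fails with probability at least $c_0$, and its debt then exceeds $e^x$. Removing the weight gives (11). ∎

### A.2. Proof of Theorem 1

By Lemma 1 and the ergodic theorem, $\Lambda_n/n\to\lambda=E\psi_0$ locally uniformly, almost surely. By Lemma 2 and the Arzelà–Ascoli theorem, the first two derivatives converge too, and $\lambda''$ is positive and locally Lipschitz. Also $\Lambda_n(0)\le n\log(1-c_0)$. So $\gamma>0$, $v>0$, and the denominator of (1) lies in $[c,C]$.

For $0<z<\alpha$ we have $\lambda(z)<0$, so $\sum_ne^{\Lambda_n(z)}<\infty$. Then (10) gives $Q(>b)=O(b^{-z})$. Conversely, take $n=\lfloor x/v\rfloor$. For large $x$ the equation $\Lambda_n'(z)=x$ has a solution, which tends to $\alpha$. Then (11) gives $\log w_n(x)\ge-\alpha x+o(x)$. The same estimates, without the final failure, apply to sizes. This proves (i).

Part (ii) follows because $w_n(-\infty)$ is within constant factors of $e^{\Lambda_n(0)}$.

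For (iii), convexity gives $\lambda(1)\le-(1-1/\alpha)\gamma$ if $\alpha\ge1$, and $0\le-(1-\alpha)\gamma+\alpha\lambda(1)$ if $\alpha<1$. Both claims follow. ∎

### A.3. Proof of Theorem 2

Fix $0<\eta<1/10$. For an interval $I$ of dates, put $D_I(z)=\sum_{t\in I}(\psi_t(z)-\lambda(z))$, and write $D_n=D_{(-n,0]}$. We need two known results.

*Strong approximation.* Let a centered sequence be a fixed function of a shifted two-sided i.i.d. sequence. If it is bounded and the influence of distant coordinates decays geometrically, its partial sums can be coupled with a Brownian motion up to an almost sure error $o(n^{1/p})$, for any fixed $p>2$ [16, Corollary 2.1]. By Lemma 1, the limit $\tau^2$ exists and, on an enlarged space,

$$D_n(\alpha)=\tau B(n)+o(n^\eta)\quad\text{a.s.} \tag{12}$$

*Shape of a Brownian maximum.* Let $G(s)=\tau B(s)-\beta s^2/2$ with $B$ two-sided. Almost surely $G$ has a unique maximizer $s^*$, and for $L>|s^*|$ there is a random $k_0>0$ with

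$$G(s^*)-G(s)\ge k_0|s-s^*|^{1/2+\eta}\qquad(|s|\le L). \tag{13}$$

Indeed, a Brownian path on a compact interval, seen from its unique maximum, consists of two rescaled meanders [17]. The meander is absolutely continuous with respect to the three-dimensional Bessel process [18], which exceeds $s^{1/2+\eta}$ for small $s$ [19]. The Cameron–Martin theorem transfers this to $G$.

**Step 1: distant ages.** Fix a small $\delta_0>0$. Apply (10) with $z=\alpha+h$ for $n\le(1-\delta_0)N$, and with $z=\alpha-h$ for $n\ge(1+\delta_0)N$. In both cases the sum over $n$ is at most

$$\exp\{-\alpha x-\delta_0hx+O(h^2x)+o(x)\}.$$

For small $h$, these ages contribute at most $e^{-(\alpha+c)x}$. From now on $|n-N|\le\delta_0N$.

Define the nonrandom quantities $z_n$ and $\varphi(n)$ by

$$\lambda'(z_n)=x/n,\qquad\varphi(n)=n\lambda(z_n)-z_nx.$$

Treating $n$ as real, we have $z_N=\alpha$, $|z_n-z_{n'}|\le C|n-n'|/N$, $\varphi(N)=-\alpha x$ and $\varphi'(N)=\lambda(\alpha)=0$. Moreover

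$$\varphi''(n)=-\frac{x^2}{n^3\lambda''(z_n)}=-\frac\beta N+O\Big(\frac{|n-N|}{N^2}\Big),\qquad\varphi''\le-\frac cN. \tag{14}$$

**Step 2: concentration.** Let $h=|z-z'|+1/N$. By Lemma 1, changing one shock $\xi_i$ changes $\psi_t(z)-\psi_t(z')$ by at most $C\min(h,\theta^{t-i})$ if $t\ge i$, and not at all otherwise. Thus each shock changes $D_I(z)-D_I(z')$ by at most $Ch\log N$, and these bounds sum to at most $C|I|h\log N$. By the bounded differences inequality,

$$|D_I(z)-D_I(z')|\le N^\eta\sqrt{|I|}\,\big(|z-z'|+1/N\big) \tag{15}$$

except with probability $2\exp(-cN^{2\eta}/\log^2N)$. With probability tending to one, (15) therefore holds for all $I\subset(-2N,0]$ and all $z,z'$ among $\alpha$, the $z_n$ and the $z_n+N^{-1/2}$. We work on this event.

**Step 3: the weight of one cohort.** We have $\Lambda_n=n\lambda+D_n+O(1)$. Take the difference quotient between $z_n$ and $z_n+N^{-1/2}$, and use (15) and $\Lambda_n''\le Cn$. This gives $\Lambda_n'(z_n)=x+O(N^{1/2+\eta})$.

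Since $\Lambda_n''\ge cn$, the minimum of $\Lambda_n(z)-zx$ is attained within $O(N^{\eta-1/2})$ of $z_n$, and it differs from the value at $z_n$ by $O(N^{2\eta})$. Apply (10) and (11) at the minimizer, and then (12). We obtain

$$\log w_n(x)=\varphi(n)+\tau B(n)+R_n+O(N^{2\eta}), \tag{16}$$

where $R_n=D_n(z_n)-D_n(\alpha)$. By (15),

$$|R_n|\le CN^{\eta-1/2}(|n-N|+1). \tag{17}$$

**Step 4: rescaling.** Put $s=(n-N)/N^{2/3}$ and $B_N(s)=N^{-1/3}\big(B(N+N^{2/3}s)-B(N)\big)$. Extended independently to $s<-N^{1/3}$, this is a two-sided Brownian motion. Define $G$, $s^*$ and $k_0$ from $B_N$; their laws do not depend on $N$. By (14), (16) and (17),

$$N^{-1/3}\big(\log w_n+\alpha x-\tau B(N)\big)\le\tau B_N(s)-cs^2+CN^{\eta-1/6}(|s|+1).$$

Choose $L$ large. With probability arbitrarily close to one, $|s^*|<L$ and the right side is below $-1$ for all $|s|\ge L$. For $|s|\le L$, (14) and (16) give

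$$\log w_n=-\alpha x+\tau B(N)+N^{1/3}G(s)+R_n+O(N^{2\eta}), \tag{18}$$

with $R_n=O(N^{1/6+\eta})=o(N^{1/3})$. Since $\max G\ge G(0)=0$, the ages with $|s|\ge L$ are negligible, as are those of Step 1. Summing over $O(N)$ cohorts changes the logarithm of the largest term by only $O(\log N)$. Hence

$$\log Q(>b)=-\alpha x+\tau B(N)+N^{1/3}\big(\max G+o_P(1)\big). \tag{19}$$

By Brownian scaling, $(\max G,s^*)$ has the law of $\big(\tau(2\tau/\beta)^{1/3}\mathcal M,\ (2\tau/\beta)^{2/3}\mathcal Z\big)$. Together with (12), this proves (i).

**Step 5: slopes and oscillation.** Subtracting (19) at $b^u$ and at $b$ gives (4).

By (i) and Fatou's lemma, each of the events $\{\limsup b^\alpha Q=\infty\}$ and $\{\liminf b^\alpha Q=0\}$ has probability at least $1/2$. Changing finitely many shocks multiplies the probability of each surviving path by a bounded factor, and shifts $S_n$ by a bounded amount, uniformly in $n$. Changing the entry and debt data in (A3) has the same bounded effect. Both events are thus tail events of the shocks. Kolmogorov's zero–one law completes (ii).

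**Step 6: localization.** For $n>n'$ with rescaled ages in $[-L,L]$, put $I=(-n,-n']$. Then

$$R_n-R_{n'}=\big[D_n(z_n)-D_n(z_{n'})\big]+\big[D_I(z_{n'})-D_I(\alpha)\big].$$

Use (15), $n-n'\le2LN^{2/3}$ and $|z_{n'}-\alpha|\le CN^{-1/3}$. They give

$$|R_n-R_{n'}|\le CN^{\eta-1/6}\sqrt{n-n'}.$$

Let $n^\circ$ be the integer nearest to $N+N^{2/3}s^*$. With probability tending to one, this rounding changes $N^{1/3}G$ by at most $N^\eta$, because the oscillations of $B$ on unit subintervals of $[0,2N]$ are $O(\sqrt{\log N})$. For $j=|n-n^\circ|\ge N^{6\eta}$, (13) and (18) then give

$$\log\frac{w_n}{w_{n^\circ}}\le-ck_0N^{-2\eta/3}\sqrt j+CN^{\eta-1/6}\sqrt j+CN^{2\eta}.$$

Since $\eta<1/10$, the first term dominates, and the right side is at most $-ck_0N^{7\eta/3}$ for large $N$. The total weight of these ages is therefore negligible relative to $w_{n^\circ}$. In particular $|\hat n-n^\circ|\le N^{6\eta}$ with probability tending to one. As $\eta$ is arbitrarily small, (iii) follows.

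**Step 7: averaging.** By Lemma 1, the sum of $\psi_t(z)$ over a block of dates is within a constant $C$ of a function of the shocks in that block. Independence of disjoint blocks gives

$$Ee^{\Lambda_{kn}(z)}\ge c\,A_n(z)^k,\qquad A_n(z)=e^{-2C}\,E\exp\sum_{-n<t\le0}\psi_t(z).$$

By (12) and $\tau>0$, we have $A_n(\alpha)\to\infty$. By continuity in $z$, there are $n$ and $0<z<\alpha$ with $A_n(z)>1$. The $z$th moment of the averaged distribution is at least $c\sum_kEe^{\Lambda_{kn}(z)}=\infty$. This proves (iv). ∎

### A.4. Proof of Theorem 3

**Existence.** Since $0\le F_t\le\ell_+$, equation (7) preserves the interval $[\bar e-\ell_+/(1-\rho),\bar e]$. For each shock, (7) and (8) define a continuous map of $(\nu,e)$, with the weak topology on $\nu$. So $(\xi_t,\nu_t,e_t)$ is a Feller chain on a compact metric space. It has an ergodic invariant law, and hence a two-sided stationary ergodic version.

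**Assumptions (A1)–(A3).** The densities $f_\xi$ are continuous and positive, and $a/(a+\ell)-r(\ell)$ stays in a compact set. Thus $p_t$, the failure probability and $\Gamma_t$ are bounded above and away from zero, uniformly in $\varepsilon$ and $\Phi$. This gives (A1). The two-period increment in (A2) is a constant plus $\log(Y+\ell_{t+1})$. It has density at least $\ell_-/2$ on an interval of length at least $\log(1+1/\ell_+)$. Finally, (A3) holds because debt is $\ell_tK$.

**The exponent.** Write $M_t=M_t^1=T_t/\Gamma_t$. Then $\nu_t=\nu_{t-1}M_t+\varepsilon\nu_*$, and $\nu_{t-1}M_t$ has mass $1-\varepsilon\ge1/2$. By (A1), the densities of $\nu_*M_{t+1}$ and $\nu_{t-1}M_tM_{t+1}$ are within constant factors of each other. Hence

$$(1+c\varepsilon)\,\nu_{t-1}M_tM_{t+1}\le\nu_tM_{t+1}\le(1+C\varepsilon)\,\nu_{t-1}M_tM_{t+1}.$$

Iterating and taking total masses,

$$(1+C\varepsilon)^{-n}\le\frac{\nu_{-n}M_{-n+1}\cdots M_1\mathbf 1}{1-\varepsilon}\le(1+c\varepsilon)^{-n}.$$

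No capital is therefore inherited from the infinite past, so the cohorts of Section 2 account for all of $\nu_t$. Moreover $c\varepsilon\le-\lambda(1)\le C\varepsilon$.

Since $\gamma\ge c_0$, for small $\varepsilon$ we have $\lambda(0)<\lambda(1)<0$. By convexity, $\lambda$ has a zero $\alpha>1$. Theorem 1(iii) gives the upper bound in (9), and $|\lambda'|\le1/c_0$ gives the lower bound.

**Weak feedback.** Run two copies of the economy with the same shocks. Put $d_t=d(\nu_t,\nu_t')$ and $\Delta_t=|e_t-e_t'|$. After one step both are bounded by constants. Mixing two probabilities with the same $\nu_*$, with the same weights, does not increase $d$. The log density of $T_t$ and a firm's expected write-off per unit of capital are Lipschitz in $\ell_t$, uniformly in the types. Birkhoff's theorem therefore gives

$$d_t\le\theta d_{t-1}+C\kappa\Delta_{t-1},\qquad\Delta_t\le Cd_{t-1}+(\rho+C\kappa)\Delta_{t-1}.$$

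At $\kappa=0$ the matrix of this system is triangular, with spectral radius $\max(\theta,\rho)<1$. The radius stays below one for small $\kappa$, so initial conditions are forgotten at a uniform geometric rate.

Iterating from the remote past shows that the stationary state is a unique function of past shocks, with geometrically decaying dependence on them. Given $\xi_t$, both $\log p_t$ and $g_t$ are Lipschitz in $(\nu_{t-1},e_{t-1})$. Hence (A4) holds. ∎

## References

[1] H. Aoyama et al., Fractals 8 (2000) 293.

[2] Y. Fujiwara, Physica A 337 (2004) 219.

[3] C. Di Guilmi, E. Gaffeo, M. Gallegati, arXiv:cond-mat/0312676 (2003).

[4] D. Delli Gatti, C. Di Guilmi, E. Gaffeo, G. Giulioni, M. Gallegati, A. Palestrini, arXiv:cond-mat/0312096 (2003).

[5] H. Kesten, Acta Math. 131 (1973) 207.

[6] S.C. Manrubia, D.H. Zanette, Phys. Rev. E 59 (1999) 4945.

[7] B.K. Beare, A.A. Toda, Econometrica 90 (2022) 1811.

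[8] B.K. Beare, W.-K. Seo, A.A. Toda, arXiv:2009.08010 (2020).

[9] A.A. Toda, arXiv:2609.08198 (2026).

[10] S. Morita, arXiv:1511.02983 (2015).

[11] X. Gabaix, Quart. J. Econ. 114 (1999) 739.

[12] Y. Malevergne, A. Saichev, D. Sornette, arXiv:1012.0199 (2010).

[13] H. Chernoff, Ann. Inst. Statist. Math. 16 (1964) 31; P. Groeneboom, Probab. Theory Related Fields 81 (1989) 79.

[14] A.O. Golosov, Commun. Math. Phys. 92 (1984) 491.

[15] G. Birkhoff, Trans. Amer. Math. Soc. 85 (1957) 219.

[16] I. Berkes, W. Liu, W.B. Wu, Ann. Probab. 42 (2014) 794.

[17] I.V. Denisov, Theory Probab. Appl. 28 (1984) 821.

[18] J.-P. Imhof, J. Appl. Probab. 21 (1984) 500.

[19] A. Dvoretzky, P. Erdős, Proc. Second Berkeley Symp. Math. Statist. Probab. (1951) 353.
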